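# Stabilisation of BPS spectra in orbifold sigma models of arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the twisted sectors localised at the origin of an orbifold $\mathbf C^N/G$. Let $G_m\subset SU(N)$ be generated by the $m$-torsion points of a torus and a fixed finite group normalising the torus. We prove that the BPS index at level $n$ is a quasi-polynomial in $m$, of degree at most $N-1$, once $m$ exceeds a constant multiple of $n+1$. The period is independent of $n$. The stabilisation found numerically by Wong for du Val singularities is the case $N=2$. In that case we give the spectrum of every conjugacy class in closed form and find exactly where stabilisation fails. We also show that twisted sectors record the positions of exceptional divisors in higher dimensions.

## 1. Introduction

The sigma model on $\mathbf C^2/G$, for a finite group $G\subset SU(2)$, has one twisted sector for each node of an ADE Dynkin diagram. Each sector contains one half-BPS multiplet and an infinite tower of quarter-BPS multiplets. Wong [1] tabulated the first eight levels of these towers. He observed that adding a node to a sufficiently large diagram increases the multiplicities by

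$$4,\ \ 20,\ \ 66,\ \ 194,\ \ 492,\ \ 1178,\ \ 2606,\ \ 5530,\ \ \dots$$

and that the multiplicities of individual nodes increase towards the ends of the diagram. He asked where the sequence comes from, and whether twisted sectors carry positional information in higher dimensions.

In this article we answer both questions and show that stabilisation is a general property of Calabi–Yau orbifolds. Section 2 solves the du Val case at all levels. Section 3 contains our main result, a stabilisation theorem for abelian and non-abelian groups in every dimension, followed by two results on positional information. All proofs are in the Appendix.

The closest earlier work concerns regularised elliptic genera of surfaces. Harvey, Lee and Murthy [2] computed equivariant genera of ALE spaces, and Zhou [3] showed that the regularised genus in type $A$ is a multiple of the K3 genus. Hou and Wendland [4] treat all ADE types. We know their work only from summaries, and we claim no priority for the summed formula (6) below, which is closely related to such results. The Weierstrass identity behind it is classical and is used in [3, 5]. The $A_1$ sector is analysed in detail in [6]. Among the families of Section 3, wreath products are governed by a known product formula [7, 8], and the cyclic groups lead to sums resembling elliptic Dedekind sums [9]. We know of no earlier stabilisation theorem in the generality proved here.

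## 2. The $\mathbf C^2/G$ orbifold

We first fix notation in any dimension. Write $\mathbf e(x)=e^{2\pi ix}$, $q=\mathbf e(\tau)$ and $y=\mathbf e(z)$. Let $G\subset SU(N)$ be finite. Call $g\in G$ *isolated* if it fixes only the origin, so that its eigenvalues are $\mathbf e(\lambda_i)$ with $0<\lambda_i<1$. Its age is the integer $\sum_i\lambda_i$.

If $h$ commutes with $g$ and has eigenvalues $\alpha_i$ in a common eigenbasis, put $x_i=\alpha_iq^{\lambda_i}$. The trace of $h$ in the $g$-twisted sector is [7]

$$Z(g,h)=y^{{\rm age}(g)-N/2}\prod_{i=1}^N\prod_{n\ge0}\frac{(1-yx_iq^n)(1-y^{-1}x_i^{-1}q^{n+1})}{(1-x_iq^n)(1-x_i^{-1}q^{n+1})}.\tag{1}$$

With $C(g)$ the centraliser of $g$, we study

$$Z_{[g]}=\frac1{|C(g)|}\sum_{h\in C(g)}Z(g,h),\qquad Z_G=\sum_{[g]\ {\rm isolated}}Z_{[g]}.$$

The isolated sectors are exactly those with discrete spectrum. They have no right-moving zero modes, so $Z_{[g]}$ is the graded character of the $C(g)$-invariant part of a left-moving Fock space. We call the power of $q$ the *level*.

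Now take $N=2$, where every $g\neq1$ is isolated. Put $(q)=\prod_{n\ge1}(1-q^n)$, and let ${\rm ch}_0$ and ${\rm ch}_{1/2}$ be the short $\mathcal N=4$ characters at $c=6$ [10]. The long character at level $n$ is $q^nL$, where

$$L={\rm ch}_{1/2}+2\,{\rm ch}_0=(2-y-y^{-1})\prod_{n\ge1}\frac{(1-yq^n)^2(1-y^{-1}q^n)^2}{1-q^n}.$$

We also need two series, in which $\sigma_1(n)$ is the sum of the divisors of $n$:

$$F=\sum_{\substack{r>s>0\\ r-s\ {\rm odd}}}(-1)^rs\,q^{rs/2}=q+q^2-q^3+q^4-\cdots,\qquad S_m=m\sum_{n\ge1}\sigma_1(n)q^{mn}.$$

Let $Z_{m,p}$ be the contribution of the $p$-th power of the standard generator of $\mathbf Z_m$. This class is paired with the $p$-th node of $A_{m-1}$. A diagram of type $D$ or $E$ has three arms, containing $\ell_i-1$ nodes each, attached to a trivalent node. Here $(\ell_1,\ell_2,\ell_3)$ is $(2,2,k-2)$ for $D_k$ and $(2,3,k-3)$ for $E_k$.

**Result 1.** *In type $A$,*

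$$Z_{m,p}={\rm ch}_0+\frac{L}{(q)^3}\Bigg[2F+m\sum_{\substack{a\geq1\\ a\equiv p\ (m)}}\frac{q^a}{(1-q^a)^2}+m\sum_{\substack{a\geq1\\ a\equiv -p\ (m)}}\frac{q^a}{(1-q^a)^2}\Bigg].\tag{2}$$

*In types $D$ and $E$, the $p$-th node from the free end of arm $i$ contributes $Z_{2\ell_i,p}$. The trivalent node and the total are*

$$Z_{[-1]}=\frac12\Big(\sum_{i}Z_{2\ell_i,\ell_i}-Z_{2,1}\Big),\qquad Z_G=\frac12\Big(\sum_iZ_{A_{2\ell_i-1}}-Z_{A_1}\Big).\tag{3}$$

Equation (2) shows how a node records its position. For $p\le m/2$, its multiplicities agree below level $p$ with those of the universal series

$$2F/(q)^3=2q+8q^2+22q^3+58q^4+\cdots.$$

At level $p$ they exceed it by $m$, or by $2m$ if $p=m/2$. The spectrum therefore determines both $m$ and $p$, apart from the coincidences $Z_{2p,p}=Z_{4p,p}$.

Summing over nodes identifies Wong's sequence. It is given by

$$s(q)=\sum_{n\ge1}s_nq^n=\frac{2(F+S_1)}{(q)^3}.\tag{4}$$

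Equivalently, let $M_n$ be the K3 multiplicities of Mathieu moonshine [11], and let $(q)^{-3}=\sum p_3(n)q^n$. Then

$$s_n=\frac{M_n+2p_3(n)}{24}.\tag{5}$$

| $n$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| $M_n$ | 90 | 462 | 1540 | 4554 | 11592 | 27830 | 61686 | 131100 |
| $p_3(n)$ | 3 | 9 | 22 | 51 | 108 | 221 | 429 | 810 |
| $s_n$ | 4 | 20 | 66 | 194 | 492 | 1178 | 2606 | 5530 |

**Result 2.** *For a diagram with $k$ nodes, $Z_G=k\,{\rm ch}_0+L\sum_{n\ge1}a_nq^n$, where*

$$\sum_{n\geq1} a_nq^n=k\,s(q)+\frac1{(q)^3}\begin{cases}2S_1-2S_{k+1}&\text{in type }A,\\ 2S_1+S_2-\sum_iS_{2\ell_i}&\text{in types }D,E.\end{cases}\tag{6}$$

*Under $A_k\to A_{k+1}$, the increment of $a_n$ equals $s_n$ if $n\le k$ and is strictly larger for every $n>k$. When an arm of a $D$ or $E$ diagram is lengthened, $\ell\to\ell+1$, the increment equals $s_n$ if $n<2\ell$ and is strictly larger for every $n\ge2\ell$.*

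The thresholds observed in [1] are therefore exact, and $s_n$ is the smallest increment that can occur. As a check, (6) gives $a_8=8\cdot5530+4320+834-216-54=49124$ for $E_8$, in agreement with [1].

## 3. Singularities in higher-dimensional orbifolds

The $A$ and $D$ series approximate a circle and its normaliser in $SU(2)$. To generalise this, let $T\subset SU(N)$ be a compact torus and let $\Gamma\subset SU(N)$ be a finite group normalising $T$. Set

$$G_m=T[m]\cdot\Gamma,\qquad T[m]=\{t\in T:t^m=1\}.$$

These families include:

- the $A$ and $D$ series;
- their wreath products with a fixed symmetric group, whose quotients are resolved by Hilbert schemes of ALE spaces;
- cyclic groups acting with any fixed integer weights of sum zero;
- the subgroups $\mathbf Z_m^2$, $\Delta(3m^2)$ and $\Delta(6m^2)$ of $SU(3)$.

A *quasi-polynomial* of period $\Pi$ is a function that is polynomial on each residue class modulo $\Pi$.

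**Result 3.** *There are constants $C$ and $\Pi$, depending only on $T$ and $\Gamma$, with the following property. For all $n$ and $l$, the coefficient of $q^ny^l$ in $Z_{G_m}$ agrees for $m>C(n+1)$ with a quasi-polynomial in $m$ of period $\Pi$ and degree at most $N-1$. If $N=2d$ and $T,\Gamma\subset Sp(d)$, the same holds for the multiplicity of each $\mathcal N=4$ multiplet at level $n$.*

For $N=2$ the degree is at most one, which is why Wong found constant increments.

None of the three features of the statement can be removed. At $y=1$, $Z_G$ counts the isolated classes. For the cyclic group with weights $(1,1,-2)$ this count is $m-1$ for odd $m$ and $m-2$ for even $m$, so a period is needed. For the maximal torus of $SU(N)$ it grows like $m^{N-1}$, so the degree bound is attained. Finally, Result 2 shows that the threshold must in general grow linearly with $n$.

One hyperkähler family can be solved as completely as the du Val case. Let an ADE group act diagonally on $\mathbf C^2\otimes\mathbf C^d$. The orbifold has $\mathcal N=(4,4)$ symmetry with $c=6d$, and its twisted sectors are still labelled by Dynkin nodes. Define

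$$\theta(x)=\prod_{n\ge0}(1-xq^n)(1-x^{-1}q^{n+1}),\qquad f(x)=\frac{\theta(xy)\theta(x/y)}{\theta(x)^2}.$$

Let $c_0$ be the constant Laurent coefficient of $f^d$ on $|q|<|x|<1$, and put

$$P_d(j)=-\mathop{\rm Res}_{w=0}\,f(e^w)^de^{-jw}.$$

This is an odd polynomial in $j$ of degree $2d-1$, with coefficients depending on $q$ and $y$.

**Result 4.** *For every $d\ge1$,*

$$Z_{m,p}=c_0+\sum_{j\ge1}P_d(mj)\frac{q^{pj}+q^{(m-p)j}}{1-q^{mj}},\tag{7}$$

$$Z_{A_{m-1}}=(m-1)c_0+2\sum_{j\ge1}P_d(mj)\left(\frac{q^j}{1-q^j}-\frac{q^{mj}}{1-q^{mj}}\right).\tag{8}$$

*The $D$ and $E$ sectors are given by the same rules as in Result 1. No $\mathcal N=4$ multiplicity decreases as one moves outwards from the middle of an $A$ diagram, or from the trivalent node of a $D$ or $E$ diagram. Moreover, every multiplicity is a convex function of position along an $A$ diagram, and along each arm with the trivalent node omitted.*

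For $d=1$ this proves the monotonicity observed in [1]. For general $d$, equation (8) shows that the level-$n$ multiplicities are polynomial in $m$ for $m>n$. For example, at level one $\mathbf C^4/\mathbf Z_m$ has $(m^3+8m-9)/3$ long multiplets of isospin $1$, and $(2m^3+34m-24)/3$ of isospin $\frac12$.

We turn last to exceptional divisors. Classes of age one correspond to crepant exceptional divisors [12]. When $G$ is abelian, the divisor of $g$ is the lattice point $(\lambda_1,\dots,\lambda_N)$ of the toric diagram.

**Result 5.** *Let $G\subset SU(N)$ be abelian and act freely away from the origin. If $g,g'\neq1$ and $Z_{[g]}=Z_{[g']}$, then $g$ and $g'$ have the same eigenvalues, with multiplicity.*

Thus, at an isolated abelian quotient singularity of any dimension, the spectrum of a sector determines the position of its divisor in the toric diagram, up to a permutation of the coordinates.

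## 4. Concluding remarks

Stabilisation requires neither $\mathcal N=4$ symmetry nor modular invariance. Its proof uses only the orbifold projection, which turns the counting of states at fixed level into the counting of lattice points in polytopes that dilate with $m$. Modular forms enter in identifying the limit, as in (5).

Several questions remain open. We have not determined the modular properties of the stable series for a general torus, or the best constants $C$ and $\Pi$. We do not know whether Result 5 extends to non-isolated singularities. Our results also concern only the orbifold point, so they do not decide Wong's question about how individual states behave under the blow-up.

## A. Appendix: computations and formulae

### The trace as an elliptic function

For $N=2$, equation (1) reads $Z(g,h)=f(x_1)$. The identities $\theta(qx)=-x^{-1}\theta(x)$ and $\theta(q/x)=\theta(x)$ give $f(qx)=f(x)=f(q/x)$.

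Modulo $q^{\mathbf Z}$, the only pole of $f$ is at $x=1$. Its leading term is $K/(1-x)^2$, where $K=L/(q)^3$. Compare $f$ with

$$W(x)=\sum_{a\in\mathbf Z}\frac{q^ax}{(1-q^ax)^2}=\sum_{j\ge1}j\,\frac{x^j+q^jx^{-j}}{1-q^j},$$

where the second form holds for $|q|<|x|<1$. The function $f-KW$ is elliptic with at most one simple pole, so it is a constant $B$. Since $f(y)=0$, we have $B=-KW(y)$.

We now use two published identities. With $E_2=1-24S_1$, the K3 elliptic genus satisfies

$$Z_{\rm K3}=-K\big(24W(y)+2E_2\big)=24\,{\rm ch}_0+K\,(48F-2E_2).$$

The first equality is the expression for $\phi_{0,1}/\phi_{-2,1}$ as a Weierstrass function [13], with $Z_{\rm K3}=2\phi_{0,1}$ and $K=-\phi_{-2,1}$. The second is the closed form of the Mathieu mock modular form [14, §7]. Together they give

$$f=B+KW,\qquad B={\rm ch}_0+2KF.\tag{9}$$

The second equality also says that $-2+\sum M_nq^n=(48F+48S_1-2)/(q)^3$. Hence (4) and (5) are equivalent.

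### Contributions from individual conjugacy classes

On $\mathbf C^2\otimes\mathbf C^d$ the trace is $f^d$. Write $f^d=\sum_{j\in\mathbf Z}c_jx^j$ on $|q|<|x|<1$. The symmetry $x\to q/x$ gives $c_{-j}=q^jc_j$. Moving the contour for $c_j$ outwards by a factor $|q|^{-1}$ multiplies the integral by $q^j$ and crosses only the pole at $x=1$. Therefore

$$(1-q^j)\,c_j=P_d(j).$$

To obtain $Z_{m,p}$, set $x=\zeta q^{p/m}$ and average over $\zeta^m=1$. This keeps the terms whose exponent is divisible by $m$:

$$Z_{m,p}=c_0+\sum_{j\ge1}c_{mj}\big(q^{pj}+q^{(m-p)j}\big).\tag{10}$$

This is (7), and summing over $1\le p<m$ gives (8). For $d=1$, equation (9) gives $c_0=B$ and $P_1(j)=Kj$. We then obtain (2) and the first line of (6).

Now let $G$ be of type $D$ or $E$. The points of $\mathbf P^1$ with stabiliser larger than $\{\pm1\}$ form three orbits, with cyclic stabilisers of orders $2\ell_i$. Each $g\ne\pm1$ has a unique eigenline with eigenvalue $\mathbf e(\lambda)$, $0<\lambda<\frac12$, and $C(g)$ is the stabiliser of that line. The non-central classes are thus labelled by an orbit $i$ and a value $\lambda=p/2\ell_i$ with $1\le p<\ell_i$. Such a class contributes $Z_{2\ell_i,p}$.

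For the class of $-1$ we use Klein's counting of poles. Every $h\ne\pm1$ fixes two points of $\mathbf P^1$, so any class function $\psi$ on $SU(2)$ obeys

$$2\sum_{h\in G\setminus\{\pm1\}}\psi(h)=\sum_i\frac{|G|}{2\ell_i}\sum_{h\in\mathbf Z_{2\ell_i}\setminus\{\pm1\}}\psi(h).$$

In terms of group averages, this says $\langle\psi\rangle_G=\frac12\sum_i\langle\psi\rangle_{\mathbf Z_{2\ell_i}}+c\,\langle\psi\rangle_{\mathbf Z_2}$ for a constant $c$. Taking $\psi=1$ gives $c=-\frac12$. Taking $\psi(h)=Z(-1,h)$ then gives the first formula in (3). Adding the arms and using $Z_{m,p}=Z_{m,m-p}$ gives the second, and with it the second line of (6).

For the example on $\mathbf C^4$, put $\omega=2-y-y^{-1}$. Equation (9) gives

$$c_0=1+4\omega^2q+O(q^2),\qquad P_2(j)=2\omega j+\tfrac16\omega^2(j^3-j)+O(q).$$

The singlet short character begins $1+(\omega^2-2\omega)q$. The long characters of isospin $\frac12$ and $1$ have leading coefficients $\omega$ and $\omega^2-2\omega$. Substituting into (8) gives the stated multiplicities.

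### Exact thresholds

By (6), the increments in Result 2 differ from $s(q)$ by

$$2(S_{k+1}-S_{k+2})/(q)^3\qquad\text{and}\qquad(S_{2\ell}-S_{2\ell+2})/(q)^3$$

respectively. It suffices to show that, for $m<m'$, the coefficient of $q^n$ in $(S_m-S_{m'})/(q)^3$ is zero for $n<m$ and positive for $n\ge m$.

Write $S_m=\sum_{a\ge1}\varphi_m(q^a)$, where $\varphi_m(t)=\sum_{j\ge1}mj\,t^{mj}$. The coefficient of $t^{M-1}$ in $\varphi_m(t)/(1-t)^2$ is $H(m)$, where

$$H(\mu)=\sum_{j\ge1}\mu j\,\max(M-\mu j,0).$$

This function is continuous in the real variable $\mu>0$ and vanishes for $\mu\ge M$. On the interval $M/(J+1)<\mu<M/J$, with $J\ge1$,

$$H'(\mu)=\tfrac16J(J+1)\big(3M-2\mu(2J+1)\big)<\tfrac16J(J+1)\,\mu\,(1-J)\le0.$$

So $H$ is strictly decreasing on $(0,M]$. The coefficient of $t^n$ in $(\varphi_m-\varphi_{m'})/(1-t)^2$ is therefore zero for $n<m$ and positive for $n\ge m$.

Each series $(1-q^a)^2/(q)^3$ has non-negative coefficients and constant term one. Set $t=q^a$, multiply by this series and sum over $a$. The term $a=1$ supplies strict positivity, which proves Result 2.

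### Monotonicity and convexity

At $c=6d$, the unitary Ramond multiplets are short ones of isospin $0,\dots,\frac d2$, and long ones of isospin $\frac12,\dots,\frac d2$ at each positive level [10]. The leading coefficient of each character is a Laurent polynomial in $y$ whose degree is twice the isospin. The character decomposition is therefore unique. Each multiplicity at level $n$ is a fixed linear combination of the coefficients at levels at most $n$.

Call a series *positive* if it is a non-negative combination of unitary characters. Products of positive series are positive, because a tensor product of unitary modules is unitary. Each $q^aL$ with $a\ge0$ is positive. So is $B$, since it agrees below level $p$ with the $d=1$ character $Z_{2p,p}$, for every $p$.

For $j\ne0$, equation (9) gives

$$(q)^3c_j=\sum_{i=1}^d\binom di B^{d-i}L^i\,(q)^{3-3i}\,[x^j]W^i.$$

Every term contains a factor $L$, and $(q)^{3-3i}[x^j]W^i$ is a $q$-series with non-negative coefficients. For $a,b\ge1$, the series $(1-q^a)(1-q^b)/(q)^3$ also has non-negative coefficients. It follows that $q^e(1-q^a)(1-q^b)c_j$ is positive for all integers $e\ge0$.

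Equation (10) now gives

$$Z_{m,p}-Z_{m,p+1}=\sum_{j\ge1}c_{mj}\,q^{pj}(1-q^j)(1-q^{(m-2p-1)j}),$$

$$Z_{m,p-1}-2Z_{m,p}+Z_{m,p+1}=\sum_{j\ge1}c_{mj}\,(1-q^j)^2\big(q^{(p-1)j}+q^{(m-p-1)j}\big).$$

The first expression is positive for $p+1\le m/2$, and the second for $2\le p\le m-2$.

It remains to take the step away from a trivalent node. In the $(-1)$-twisted Fock space, the $G$-invariant states form a submodule of the $\mathbf Z_{2\ell_i}$-invariant states. Hence $Z_{2\ell_i,\ell_i}-Z_{[-1]}$ is positive. So is $Z_{2\ell_i,\ell_i-1}-Z_{2\ell_i,\ell_i}$, by the formula above. This completes the proof of Result 4.

### Stabilisation in arbitrary dimension

We use the following theorem on parametric lattice point counting [15, 16]. Consider a fixed finite system of integer linear equations, inequalities and congruences, in integer unknowns and an integer parameter vector $b$. Suppose it has a finite number $\mathcal C(b)$ of solutions for each $b$. Then the parameter space splits into finitely many rational polyhedral pieces, on each of which $\mathcal C$ is a quasi-polynomial.

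Let $b_1$ and $b_0$ be integer vectors. Along the ray $b=mb_1+b_0$, an integer affine form defining one of these pieces is either constant or has slope at least one in absolute value. Its sign is therefore fixed once $m$ exceeds a constant multiple of $1+|b_0|$. We obtain:

$(\ast)$ *There are $C_0$ and $\Pi_0$, independent of $b_1$ and $b_0$, such that $\mathcal C(mb_1+b_0)$ is a quasi-polynomial in $m$ of period $\Pi_0$ for $m>C_0(1+|b_0|)$.*

**Step 1: reduction to abelian sums.** Write $T$ additively, with $\Gamma$ acting by conjugation. Set $Z(g,h)=0$ when $g$ is not isolated. The number $\epsilon_m=|\Gamma\cap T[m]|$ is periodic in $m$. Each element of $G_m$ can be written as $u\gamma$, with $u\in T[m]$ and $\gamma\in\Gamma$, in $\epsilon_m$ ways. Hence

$$Z_{G_m}=\frac1{\epsilon_m|\Gamma|\,m^{\dim T}}\sum_{\gamma,\gamma'\in\Gamma}\ \sum_{(u,u')\in X\cap T[m]^2}Z(u\gamma,u'\gamma').$$

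Here $X\subset T^2$ is the set on which $u\gamma$ and $u'\gamma'$ commute. It is defined by

$$(1-\gamma')u-(1-\gamma)u'=\gamma'\gamma\gamma'^{-1}\gamma^{-1}.$$

If $X$ is non-empty, the right side lies in $T$, so $\gamma$ and $\gamma'$ act on $T$ as commuting automorphisms of finite order. Let $T_0$ be the identity component of their common fixed subgroup. Let $T_1$ be the complementary subtorus with Lie algebra $(1-\gamma)\mathfrak t+(1-\gamma')\mathfrak t$. Define

$$\phi:T_0\times T_0\times T_1\to T^2,\qquad\phi(s,s',t)=\big(s+(1-\gamma)t,\ s'+(1-\gamma')t\big).$$

Diagonalising $\gamma$ and $\gamma'$ on $\mathfrak t\otimes\mathbf C$ shows that $d\phi$ is an isomorphism onto the solution space of the linearised homogeneous equation. So $\phi$ is a finite covering of its image $X_0$, and $X$ is a finite union of cosets $\xi_j+X_0$. We may take each $\xi_j$ to be torsion, because the commutator has finite order and $X_0$ is divisible.

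Let $(g_j,h_j)$ be the commuting pair corresponding to $\xi_j$. Both elements have finite order and commute with $T_0$. The pair corresponding to $\xi_j+\phi(s,s',t)$ is the conjugate by $t$ of $(sg_j,s'h_j)$, so its trace is independent of $t$.

This point lies in $T[m]^2$ exactly when $(ms,ms',mt)\in\phi^{-1}(-m\xi_j)$. The latter is a finite set of torsion points that depends periodically on $m$. The sum over $t$ contributes a factor $m^{\dim T_1}$. Thus $Z_{G_m}$ is a linear combination, with coefficients periodic in $m$, of a fixed finite list of sums

$$I_m=m^{-r}\sum_{\substack{s,s'\in T_0\\ ms=\sigma,\ ms'=\sigma'}}Z(sg_0,s'h_0),\qquad r=\dim T_0.$$

Here $\sigma$ and $\sigma'$ are torsion points, and $g_0,h_0$ are commuting elements of finite order that centralise $T_0$. If $r=0$, then $I_m$ is constant, so we assume $r\ge1$.

**Step 2: the orbifold projection.** Identify $T_0$ with $\mathbf R^r/\mathbf Z^r$, lift $\sigma,\sigma'$ to $\mathbf Q^r$, and diagonalise $T_0$, $g_0$ and $h_0$ simultaneously. At $s=\xi$, the eigenvalues of $sg_0$ are $\mathbf e(w_i\cdot\xi+\beta_i)$, with $w_i\in\mathbf Z^r$ and $\beta_i\in\mathbf Q$. The $w_i$ span $\mathbf R^r$ and sum to zero.

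Removing the loci $w_i\cdot\xi+\beta_i\in\mathbf Z$ leaves finitely many bounded open polytopes modulo $\mathbf Z^r$, each of which embeds in $T_0$. Fix one of them, $\Delta$. On $\Delta$ the $\lambda_i$ are affine functions and the age is constant. Put $\lambda_{N+i}=1-\lambda_i$ and $x_{N+i}=q/x_i$. Then $\Delta$ is defined by $\lambda_i>0$ for $1\le i\le2N$.

Separate the factor $\prod_{i=1}^{2N}(1-x_i)^{-1}$ from (1). What remains is a series in monomials $x^{a'}q^{n'}y^l$, with $a'\in\mathbf Z_{\ge0}^{2N}$ and $\sum a_i'\le n'+2N$. Only finitely many of these monomials have $n'\le n$. Restoring the separated factor replaces $x^{a'}$ by $\sum_{a\ge a'}x^a$.

The monomial $x^a$ has level $E_a(\xi)$, where $E_a=\sum a_i\lambda_i$. Its phase is $\chi(a)\,\mathbf e(\nabla E_a\cdot s')$, where $\chi$ is the finite-order character of $\mathbf Z^{2N}$ defined by $h_0$. The average over $s'$ vanishes unless $\nabla E_a=m\kappa$ with $\kappa\in\mathbf Z^r$. In that case it equals $\chi(a)\,\mathbf e(\kappa\cdot\sigma')$.

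The coefficient of $q^ny^l$ in $I_m$ is therefore a linear combination, with coefficients independent of $m$, of sums

$$J_m=\sum_{(a,p)}\chi(a),\qquad a\ge a',\quad\nabla E_a=m\kappa,\quad\xi=\frac{p+\sigma}m\in\Delta,\quad E_a(\xi)=\nu.$$

Here $p\in\mathbf Z^r$ and $\nu=n-n'\in[0,n]$.

Let $D$ be a common denominator for the $\beta_i$, for $\sigma$ and for the vertices of $\bar\Delta$. The numbers $z_i=Dm\lambda_i(\xi)$ are positive integers, so $\sum a_i\le Dmn$. It follows that $|\kappa|\le Dn\max|w_i|$. For each $n$, only a finite set of $\kappa$ occurs, and this set does not depend on $m$.

**Step 3: factorisation.** Fix $\kappa$, and choose a vertex $v$ of $\bar\Delta$ at which $\kappa\cdot\xi$ is minimal. Then

$$E_a(\xi)=E_a(v)+m\kappa\cdot(\xi-v).$$

Both terms are non-negative, and the first lies in $D^{-1}\mathbf Z$. The first depends only on $a$ and the second only on $p$. Hence

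$$J_m=\sum_{\substack{\nu_1+\nu_2=\nu\\ \nu_1,\nu_2\in D^{-1}\mathbf Z_{\ge0}}}U_mV_m,$$

where

$$U_m=\sum_{\substack{a\ge a'\\ \nabla E_a=m\kappa,\ E_a(v)=\nu_1}}\chi(a),\qquad V_m=\#\{p:\ \xi\in\Delta,\ m\kappa\cdot(\xi-v)=\nu_2\}.$$

To treat $U_m$, split $a$ into residue classes modulo the order of $\chi$. Each class gives a fixed linear system with parameters $(m\kappa,D\nu_1,a')$. The system has finitely many solutions, since it fixes the value of $E_a$ at an interior point of $\Delta$, where all $\lambda_i$ are positive. So $(\ast)$ applies, with $b_1=(\kappa,0,0)$ and $|b_0|=O(n+1)$.

In $V_m$ the vector $\kappa$ appears as a coefficient of the system, and we must remove it to obtain a uniform period. Since $v$ minimises $\kappa\cdot\xi$, the theorems of Farkas and Carathéodory give

$$\kappa=\sum_{i\in I}b_i'\,\nabla\lambda_i,\qquad b_i'>0,$$

where $\lambda_i(v)=0$ for $i\in I$ and these gradients are linearly independent. By Cramer's rule $b_i'\ge1/D'$, where $D'$ is the largest absolute value of a minor of the matrix $(w_i)$.

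The equation in $V_m$ becomes $\sum_{i\in I}b_i'z_i=D\nu_2$. Its positive integer solutions $(z_i)_{i\in I}$ form a finite set independent of $m$, and they satisfy $z_i\le DD'n$. For each solution we count the $p$ for which

$$D\nabla\lambda_i\cdot(p+\sigma)+mD\lambda_i(0)$$

equals $z_i$ when $i\in I$ and is at least $1$ for every $i$. This is a fixed system with parameters $(m,z_I)$. So $(\ast)$ applies again, with $|b_0|=O(n+1)$.

The systems that occur are indexed by the data of Step 1, together with $\Delta$, $v$, $I$ and a residue class. They form a finite list independent of $n$ and $\kappa$. Taking the largest of their constants and a common multiple of all periods gives $C$ and $\Pi$.

**Step 4: the degree.** Fix everything except $m$. Let $\Phi$ be the face of $\bar\Delta$ on which $\kappa\cdot\xi$ is minimal, and let $\delta$ be its dimension. The points counted by $V_m$ lie within a bounded distance of $m\Phi$, so $V_m=O(m^\delta)$.

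In $U_m$ we have $E_a=\nu_1$ on all of $\Phi$. So $a_i$ is bounded unless $\lambda_i$ vanishes identically on $\Phi$. Suppose that $\mu$ of the $2N$ functions $\lambda_i$ vanish there. Their gradients span a space of dimension $r-\delta$. The corresponding $a_i$ are $O(m)$ and obey $r-\delta$ independent linear equations. Hence

$$U_mV_m=O(m^{\mu-r+2\delta}).$$

At most one of $\lambda_i$ and $1-\lambda_i$ vanishes on $\Phi$. If $\delta=0$, then $\mu\le N$, and the exponent is at most $N-1$.

If $\delta>0$, the restrictions of the $w_i$ to the directions of $\Phi$ span a space of dimension $\delta$ and sum to zero. At least $\delta+1$ of them are therefore non-zero, so $\mu\le N-\delta-1$. The exponent is then at most $N-1-r+\delta\le N-1$.

This proves Result 3 for the Fourier coefficients. The statement for $\mathcal N=4$ multiplicities follows, because each is a fixed linear combination of coefficients at levels at most $n$.

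### Recovering the eigenvalues

Write $\alpha_i=\mathbf e(\mu_i)$ with $0\le\mu_i<1$. In terms of the odd Jacobi theta function, equation (1) is

$$Z(g,h)=\prod_iy^{\lambda_i}\,\frac{\vartheta_1(\tau,\lambda_i\tau+\mu_i+z)}{\vartheta_1(\tau,\lambda_i\tau+\mu_i)}.$$

The modular transformation of $\vartheta_1$ gives

$$e^{-\pi iNz^2/\tau}\,Z(g,h)\Big(-\frac1\tau,\frac z\tau\Big)=\prod_iy^{\mu_i}\,\frac{\vartheta_1(\tau,\mu_i\tau-\lambda_i+z)}{\vartheta_1(\tau,\mu_i\tau-\lambda_i)}.$$

Let $\tau\to i\infty$. If $\mu_i>0$, the $i$-th factor tends to $y^{\mu_i-1/2}$. If $\mu_i=0$, it tends to $y^{-1/2}(1-y\,\mathbf e(-\lambda_i))/(1-\mathbf e(-\lambda_i))$.

Under the hypotheses of Result 5 we have $C(g)=G$, and every $h\ne1$ has all $\mu_i>0$. Therefore

$$\lim_{\tau\to i\infty}|G|\,y^{N/2}e^{-\pi iNz^2/\tau}\,Z_{[g]}\Big(-\frac1\tau,\frac z\tau\Big)=\frac{\det(1-yg^{-1})}{\det(1-g^{-1})}+\sum_{h\ne1}y^{{\rm age}(h)}.$$

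The last sum does not depend on $g$. Subtracting it leaves a polynomial in $y$ whose roots are the eigenvalues of $g$. This proves Result 5.
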